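# A short proof of Cheltsov's two local inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main inequality of Cheltsov's paper *Two local inequalities*, under weaker hypotheses. The proof averages two log canonical pairs whose boundaries may have a negative coefficient. We also give a short proof of the second inequality of that paper, including its equality cases.

## 1. Statements and previous work

Let $O$ be a smooth point of a complex surface $S$. Let $\Delta_1,\Delta_2$ be irreducible curves that are smooth and transversal at $O$. Let $D$ be an effective $\mathbb Q$-divisor whose support contains neither of them. All coefficients and parameters below are rational. Put
$$
m=\operatorname{mult}_O D,\qquad d_i=(D\cdot\Delta_i)_O,\qquad \Gamma=D+a_1\Delta_1+a_2\Delta_2 .
$$
Note that $m\le d_1$ and $m\le d_2$. We write "lc" for "log canonical".

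**Theorem A.** *Let $a_1,a_2,A,B,M,N,\alpha,\beta$ be non-negative numbers such that*

- (H1) $\alpha a_1+\beta a_2\le 1$;
- (H2) $AB\ge 1$ *and* $B+N>1$;
- (H3) $\alpha(A+M-1)\ge A^2(B+N-1)\beta$;
- (H4) $\alpha(1-M)+A\beta\ge A$;
- (H5) $2M+AN\le 2$, *or* $\alpha(B+1-MB-N)+\beta(A+1-AN-M)\ge AB-1$.

*If $(S,\Gamma)$ is not lc at $O$, then*
$$
d_1>M+Aa_1-a_2\qquad\text{or}\qquad d_2>N+Ba_2-a_1 .
$$

Cheltsov's theorem [C1, Theorem 1.3] is this statement with (H2) replaced by the stronger condition $A(B-1)\ge 1\ge\max(M,N)$. A special case is implicit in Kosta's thesis [K].

**Previous proofs.** The proof in [C1] takes twelve lemmas. It derives a list of auxiliary inequalities between the parameters. It then follows a tower of blow-ups along $\Delta_2$, using inversion of adjunction and estimates that depend on the height of the tower. Cheltsov and Kosta [CK, Theorem 1.28] prove a Kawamata log terminal (klt) variant by the same method. I know of no other proof. In [C2], after Remark 6, Cheltsov calls the proof "very lengthy". He suggests that the theorem should follow from "a more general statement that looks better and has a shorter proof", ideally an inductive one.

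The following criterion is such a statement.

**Theorem B.** *Suppose that $m\le 1$, and that for some $t\in[0,1]$*
$$
t\,d_1\le 1-a_2\qquad\text{and}\qquad (1-t)\,d_2\le 1-a_1 .
$$
*Then $(S,\Gamma)$ is lc at $O$. Here $a_1,a_2$ may have any sign.*

Several cases with $a_1,a_2\ge0$ are known.

- The cases $t=0$ and $t=1$ follow from inversion of adjunction.
- The case $t=1/2$ is [C2, Theorem 13].
- The case $a_2=0$, with $\Delta_2$ general and $t=\min\{1,1/d_1\}$, is a theorem of Han, Jiang and Luo [HJL, Theorem 1.11]. They prove it using convexity together with Puiseux exponents or Newton polygons.

A related criterion is [CRZ, Theorem 3.4].

**What is new.** The new points are the proof of Theorem B for all $t$ by averaging two pairs (§2), and the direct deduction of Theorem A from it (§3). The only geometric step is Lemma 1. Its proof adapts the inductive proof of inversion of adjunction on surfaces given in [C2, Theorem 7], and it does not involve the parameters $A,B,M,N,\alpha,\beta$. None of the results quoted above is used, not even inversion of adjunction. In §4 we prove Cheltsov's second inequality, replacing his induction and case analysis by one telescoping sum.

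**Standard facts used.** Let $\Theta$ be a $\mathbb Q$-divisor, not necessarily effective. The pair $(S,\Theta)$ is lc at $O$ if the components of $\Theta$ through $O$ have coefficients at most $1$, and every exceptional prime divisor $F$ with centre $O$ has discrepancy at least $-1$.

Discrepancies are affine functions of $\Theta$, and they do not decrease when $\Theta$ decreases. So being lc at $O$ is preserved by taking convex combinations of boundaries and by decreasing the boundary.

Let $S'\to S$ be the blow-up of $O$, with exceptional curve $E$, and let primes denote proper transforms. Discrepancies can be computed on the log pull-back
$$
\big(S',\ \Theta'+(\operatorname{mult}_O\Theta-1)E\big).
$$
Finally, every $F$ with centre $O$ appears after finitely many blow-ups of its successive centres [KM, Lemma 2.45].

## 2. Proof of Theorem B

**Lemma 1.** *Suppose that $m\le 1$, $a_1\le 1$ and $a_2+d_1\le 1$, where $a_1,a_2$ may be negative. Then $(S,\Gamma)$ is lc at $O$.*

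*Proof.* The components of $\Gamma$ through $O$ have coefficients at most $1$, since $m,a_1,a_2\le1$. Let $F$ be a divisor with centre $O$. We show that its discrepancy is at least $-1$, by induction on the number of blow-ups needed to reach $F$.

Blow up $O$. The log pull-back has boundary $D'+a_1\Delta_1'+a_2\Delta_2'+eE$, where
$$
e=m+a_1+a_2-1\ \le\ m+a_2\ \le\ 1-(d_1-m)\ \le\ 1. \tag{1}
$$
This settles the case $F=E$. Otherwise the centre of $F$ on $S'$ is a point $Q\in E$, and
$$
\operatorname{mult}_Q D'\le (D'\cdot E)_Q\le m\le 1 .
$$
We check that the other two hypotheses of the lemma also hold at $Q$.

- If $Q\in\Delta_1'$, use the ordered pair of curves $(\Delta_1',E)$. We have $a_1\le1$, and $e+(D'\cdot\Delta_1')_Q=e+d_1-m\le 1$ by (1).
- If $Q\in\Delta_2'$, use $(E,\Delta_2')$. We have $e\le1$ and $a_2+(D'\cdot E)_Q\le a_2+m\le1$ by (1).
- Otherwise use $(E,L)$, where $L$ is a general smooth curve through $Q$, taken with coefficient $0$. We have $e\le1$ and $(D'\cdot E)_Q\le1$.

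From $Q$, the divisor $F$ is reached with one blow-up fewer, so the induction hypothesis applies. ∎

*Proof of Theorem B.* By Lemma 1 and symmetry, both boundaries
$$
\Gamma_1=D+\Delta_1+(1-d_1)\Delta_2,\qquad \Gamma_2=D+(1-d_2)\Delta_1+\Delta_2
$$
are lc at $O$. The two inequalities involving $t$ say exactly that $\Gamma\le t\,\Gamma_1+(1-t)\,\Gamma_2$. ∎

## 3. Proof of Theorem A

Put
$$
b_i=1-a_i,\qquad u=M+Aa_1-1,\qquad v=N+Ba_2-1 .
$$
Suppose that the conclusion fails, that is,
$$
d_1\le u+b_2,\qquad d_2\le v+b_1. \tag{2}
$$
We verify the hypotheses of Theorem B. This shows that $(S,\Gamma)$ is lc at $O$, a contradiction.

Write
$$
p=A+M-1=u+Ab_1,\qquad q=B+N-1=v+Bb_2 .
$$
By (H2) we have $A>0$ and $q>0$, and (H3) reads $\alpha p\ge A^2q\beta$. If $\alpha=0$, then (H3) gives $\beta=0$, contrary to (H4). So $\alpha>0$, and hence $p\ge0$.

If $u\le0$, then $Ab_1=p-u\ge0$ and $m\le d_1\le b_2\le1$. So Theorem B applies with $t=1$.

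Now let $u>0$. By (H1) and (H4),
$$
A(\alpha a_1+\beta a_2)\le A\le\alpha(1-M)+A\beta,
$$
so $\alpha u\le A\beta b_2$. In particular $\beta>0$ and $b_2>0$. By (H3) we get $A^2q\beta u\le \alpha pu\le A\beta pb_2$, and therefore
$$
Aqu\le pb_2. \tag{3}
$$

**Choice of $t$.** Substituting $p=u+Ab_1$ and $q=v+Bb_2$ into (3) gives
$$
Auv+(AB-1)ub_2\le Ab_1b_2 .
$$
Since $AB\ge1$, this yields $uv\le b_1b_2$. Take $t=b_2/(u+b_2)\in(0,1)$. By (2),
$$
t\,d_1\le b_2,\qquad (1-t)\,d_2\le\frac{uv+ub_1}{u+b_2}\le b_1 .
$$

**The bound $m\le1$.** Suppose that $m>1$. Then $d_1,d_2>1$, so (2) gives $u-a_2>0$ and $v-a_1>0$. Combining these two inequalities with weights $(B,1)$, and then with weights $(1,A)$, we get
$$
(AB-1)a_1>B+1-MB-N,\qquad (AB-1)a_2>A+1-AN-M. \tag{4}
$$
By (4) and (H1),
$$
\alpha(B+1-MB-N)+\beta(A+1-AN-M)<AB-1,
$$
so the second alternative in (H5) fails.

Next, $Aq+p=AB-1+AN+M\ge AB-1$. Using $0\le a_2<u$ and (3), we obtain
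$$
(AB-1)a_2\le Aqa_2+pa_2\le pb_2+pa_2=A+M-1 .
$$
Together with (4), this gives $2M+AN>2$. So the first alternative in (H5) fails too. Hence $m\le1$, and Theorem B applies. ∎

## 4. The second inequality

This section is independent of §§2–3. Let $\Delta$ be a curve that passes through $O$ and is smooth there. Let $\mathcal M$ be a linear system on $S$ without fixed components, and let $M_1,M_2$ be general members. Fix rational numbers $\epsilon>0$ and $a$, and put
$$
I=\epsilon^2(M_1\cdot M_2)_O .
$$

**Theorem C** ([C1, Theorem 1.8]). *Suppose that $(S,\epsilon\mathcal M+a\Delta)$ is not terminal at $O$, that is, some divisor $F$ with centre $O$ has discrepancy at most $0$. Then*
$$
I\ge\max\{1-2a,\,-4a\}.
$$
*If equality holds, then the pair is canonical at $O$, and*

- *either $a=0$ and $\operatorname{mult}_O\mathcal M=1/\epsilon$,*
- *or $-a$ is a positive integer and $\operatorname{mult}_O\mathcal M=2/\epsilon$.*

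The maximum equals $1-2a$ for $a\ge-1/2$ and $-4a$ for $a\le-1/2$, which is how the bound is written in [C1].

*Proof.* Blow up the successive centres $O_1=O,O_2,\dots$ of $F$. Let $k_i$ be the discrepancy of the $i$-th exceptional curve $E_i$, and stop at the first $n$ with $k_n\le0$. Let $\mu_i$ be $\epsilon$ times the multiplicity at $O_i$ of the proper transform of $\mathcal M$. Then $\mu_1\ge\dots\ge\mu_n$, and Noether's formula for intersection multiplicities gives $I\ge\sum_{i=1}^n\mu_i^2$.

Let $\delta_i\in\{0,1\}$ be the multiplicity at $O_i$ of the proper transform of $\Delta$. The blow-up formula gives
$$
k_i=1-\mu_i-a\delta_i+\sum_j k_j ,
$$
where $j$ runs over the indices $j<i$ for which the proper transform of $E_j$ contains $O_i$. All these $k_j$ are positive, and $j=i-1$ occurs when $i\ge2$. For $i=1$ the formula reads $k_1=1-\mu_1-a$.

If $a\le0$, then $k_i\ge k_{i-1}+1-\mu_i$ for $2\le i\le n$, and we add these inequalities. If $a>0$, then $0\ge k_n\ge1-\mu_1-a=k_1$, so $n=1$. In both cases we obtain
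$$
\sum_{i=1}^n(\mu_i-1)\ge-a. \tag{5}
$$

Now sum the identities $\mu^2=1+2(\mu-1)+(\mu-1)^2$ and $\mu^2=4(\mu-1)+(\mu-2)^2$ over the $\mu_i$. By (5),
$$
I\ge n-2a+\sum_{i=1}^n(\mu_i-1)^2,\qquad I\ge-4a+\sum_{i=1}^n(\mu_i-2)^2 .
$$
This proves the inequality.

If $I=1-2a$, then $n=1$, $\mu_1=1$ and (5) is an equality, so $a=0$. If $I=-4a$, then every $\mu_i$ equals $2$ and (5) is an equality, so $-a=n$. In both cases $I>0$.

Finally, suppose that equality holds and that some divisor with centre $O$ has negative discrepancy. Its discrepancy stays negative when $\epsilon$ is slightly decreased. But then $I$ drops below $\max\{1-2a,-4a\}$, contradicting the inequality just proved. So the pair is canonical at $O$. ∎

## 5. Remarks

**1. The klt variant.** In [CK, Theorem 1.28] the pair is assumed to be klt in a punctured neighbourhood of $O$ but not at $O$, and the inequalities in the conclusion are non-strict. In that setting $a_1,a_2<1$, so $(S,a_1\Delta_1+a_2\Delta_2)$ is klt at $O$. Hence $(S,\Gamma+\eta D)$ is not lc at $O$ for any $\eta>0$. Applying Theorem A to $(1+\eta)D$ and letting $\eta\to0$ gives this variant.

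**2. A use of the weaker hypothesis.** For integers $n\ge3$, [CK, Corollary 1.29] uses the parameters
$$
A=2,\quad B=\tfrac n{n-1},\quad M=N=0,\quad \alpha=\tfrac{2n-2}{n+1},\quad \beta=\tfrac2{n+1}.
$$
These satisfy $A(B-1)\ge1$ only for $n=3$. They satisfy (H2)–(H5) for every $n\ge3$, so Theorem A and Remark 1 give that corollary for all such $n$.

**3. The deduction needs variable $t$.** Take $A=3$, $B=4/3$, $M=N=0$, $\alpha=1$, $\beta=2/3$, $a_1=2/5$ and $a_2=9/10$. These satisfy Cheltsov's original hypotheses. If equality holds in (2), then $d_1=3/10$ and $d_2=4/5$. The admissible values of $t$ then form the interval $[1/4,1/3]$, which contains none of $0$, $1/2$, $1$.

**4. Theorem B is sharp.** Let $\Delta_1=\{x=0\}$, $\Delta_2=\{y=0\}$ and $D=c\,\{x^k+y^l=0\}$, where $k,l$ are coprime positive integers and $0<c\min(k,l)\le1$. Then $d_1=cl$ and $d_2=ck$. The blow-up with weights $(l,k)$ has log discrepancy
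$$
ckl\left(\frac{1-a_2}{d_1}+\frac{1-a_1}{d_2}-1\right).
$$
If the pair is lc at $O$, this number is non-negative and $a_1,a_2\le1$. Then $t=\min\{1,(1-a_2)/d_1\}$ satisfies the hypotheses of Theorem B. So for these divisors the criterion is also necessary.

## References

Theorem numbers refer to the arXiv versions.

[C1] I. Cheltsov, *Two local inequalities*, Izv. Math. **78** (2014), 375–426; arXiv:0908.0401.

[C2] I. Cheltsov, *Del Pezzo surfaces and local inequalities*, arXiv:1311.5260.

[CK] I. Cheltsov, D. Kosta, *Computing α-invariants of singular del Pezzo surfaces*, J. Geom. Anal. **24** (2014), 798–842; arXiv:1010.0043.

[CRZ] I. Cheltsov, Y. Rubinstein, K. Zhang, *Basis log canonical thresholds, local intersection estimates, and asymptotically log del Pezzo surfaces*, arXiv:1807.07135.

[HJL] J. Han, C. Jiang, Y. Luo, *Shokurov's conjecture on conic bundles with canonical singularities*, arXiv:2104.15072.

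[K] D. Kosta, *Del Pezzo surfaces with Du Val singularities*, Ph.D. thesis, University of Edinburgh, 2009.

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.
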